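\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\m}{\overline{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Minimal Degree Standard Identity on $M_nE^m$]{The Minimal Degree Standard Identity on $M_nE^m$:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in characteristic zero and for all $n,m\geq 2$, the least degree of a standard identity of $n\times n$ matrices over the $m$-generated Grassmann algebra is $2\lfloor m/2\rfloor+4n-4$. The upper bound holds over every commutative ring. Bal\'azs and M\'esz\'aros proved the lower bound, proved the upper bound for $m=2,3$, and conjectured the general formula. Their analysis of Eulerian trails is replaced by two computations with matrices of anticommuting entries.
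\end{abstract}

\maketitle

\section{Introduction}

In \cite{R} S. Rosset deduced the Amitsur--Levitzki theorem \cite{AL} from the fact that $U^{2n}=0$ for an $n\times n$ matrix $U$ whose entries are odd elements of a Grassmann algebra. We show that his approach also determines the minimal standard identity of matrices over a finitely generated Grassmann algebra.

Fix a commutative unital ring $R$. Write
\[
E^m=R\langle v_1,\dots,v_m\rangle/(v_i^2,\ v_iv_j+v_jv_i\mid 1\leq i,j\leq m),
\]
and write $M_nE^m$ for the ring of $n\times n$ matrices over $E^m$. The standard identity of degree $k$ holds in a ring if the polynomial
\[
s_k(x_1,\dots,x_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(k)}
\]
vanishes on it identically.

The search for the least such $k$ for $M_nE^m$ began in \cite{MMSzW}. Frenkel \cite[Sec.~4]{F} improved the upper bounds found there to $2n(\lfloor m/2\rfloor+1)$ and $2(\lfloor (n^2+1)/2\rfloor+\lfloor m/2\rfloor)$. Bal\'azs and M\'esz\'aros \cite{BM}, developing the graph-theoretic method of Swan \cite{S1,S2}, proved the lower bound $2\lfloor m/2\rfloor+4n-4$ for $n,m\geq2$. They showed that it is attained for $m=2,3$ and conjectured that it is attained for all $m\geq 2$. We prove the following two statements.

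\begin{thm}\label{thm:lower}
Let $n,m\geq2$, and let the characteristic of $R$ be zero or a prime greater than $\lfloor m/2\rfloor+n-1$. Then the standard identity of degree $2\lfloor m/2\rfloor+4n-5$ fails in $M_nE^m$.
\end{thm}

\begin{thm}\label{thm:upper}
For every $R$ and all $n,m\geq2$, the standard identity of degree $2\lfloor m/2\rfloor+4n-4$ holds in $M_nE^m$. In particular, $s_{4n-2}$ vanishes on $M_nE^2$ and $M_nE^3$.
\end{thm}

This recovers both main theorems of \cite{BM} and proves the conjecture, of which we know no earlier proof. No condition on $R$ is stated with the lower bound in \cite{BM}, but one is needed: that bound is valid for all $n,m\geq 2$ exactly when the characteristic is zero (Remark \ref{rem:char}).

The upper bound comes from a variant of Rosset's identity: $(CU^2)^{2n-2}=0$ for every matrix $C$ with even entries. The lower bound comes from inverting one block matrix. There is no induction, and no result of \cite{BM} is used. Beyond basic linear algebra we quote only MacMahon's master theorem.

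Section \ref{sec:reformulation} expresses the values of $s_k$ through matrices with anticommuting entries. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}; these two sections are independent. Appendix \ref{appendix} checks the signs in Prop.~\ref{prop:product}.

\section{Algebraic reformulation}\label{sec:reformulation}

Following Rosset \cite{R}, we use auxiliary Grassmann generators $e_1,\dots,e_k$, which anticommute with one another and commute with $M_nE^m$. Then
\begin{equation}\label{eq:rosset}
(e_1x_1+\dots+e_kx_k)^k=e_1\cdots e_k\,s_k(x_1,\dots,x_k).
\end{equation}

We also need a formula that separates the arguments by parity. As $s_k$ is multilinear and alternating, it suffices to evaluate it at $x_i=w_ia_i$, where each $a_i$ is a matrix unit, each $w_i$ is a monomial in $v_1,\dots,v_m$, and $w_i$ has odd degree precisely for $i\leq\ell$. Take central variables $t_1,\dots,t_\ell$ over $\Q$ with $t_i^2=0$, and put
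\[
A=\sum_{i\leq\ell}t_ia_i,\qquad X=\sum_{i>\ell}e_ia_i,\qquad P=(1-A)^{-1},\qquad Q=(1+A)^{-1}.
\]
Both inverses are finite geometric series.

\begin{prop}\label{prop:product}
Let $d=k-\ell$ and let
\[
W=PXQXPXQ\cdots
\]
have $d$ factors $X$ and $d+1$ factors that are alternately $P$ and $Q$. Then
\[
s_k(x_1,\dots,x_k)=w_1\cdots w_k\,S,
\]
where $S\in M_n\Z$ is the coefficient of $t_1\cdots t_\ell\,e_{\ell+1}\cdots e_k$ in $W$.
\end{prop}

The reason is that the anticommutation of $w_1,\dots,w_\ell$ cancels the inversions among the first $\ell$ arguments, as in the sign rule of \cite[Sec.~2]{BM}. The $e_i$ record the inversions among the other arguments, and the alternation of $P$ and $Q$ records the mixed ones. See the Appendix for the details.

Let $\Lambda$ be a finitely generated Grassmann algebra over a commutative $\Q$-algebra. A matrix over $\Lambda$ is \emph{even} (resp.\ \emph{odd}) if all its entries are. Thus $P,Q$ are even and $X$ is odd. Even elements are central, so an even square matrix has a determinant and an adjugate with the usual properties.

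\begin{lem}[Rosset \cite{R}]\label{lem:rosset}
If $U$ is an odd $n\times n$ matrix and $n\geq1$, then $\det(U^2)=0$ and $U^{2n}=0$.
\end{lem}

\begin{proof}
For $j\geq 1$ we have $\tr(U\,U^{2j-1})=-\tr(U^{2j-1}U)$, so $\tr(U^{2j})=0$. By Newton's identities the characteristic polynomial of $U^2$ is $z^n$. This gives the first claim, and the Cayley--Hamilton theorem gives the second.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower} by computing one entry of one value of $s_k$. Put $N=n-1$ and index rows and columns by $0,1,\dots,N$. For $0\leq 2r\leq m$ consider the following $k=2r+4N-1=2r+4n-5$ matrices, where $E_{ij}$ denotes a matrix unit:
\begin{equation}\label{eq:list}
v_iE_{00}\ \ (1\leq i\leq 2r),\qquad E_{0i},\,E_{i0},\,E_{ii}\ \ (1\leq i\leq N),\qquad E_{i,i+1}\ \ (1\leq i<N).
\end{equation}
The list combines the classical staircase $E_{11},E_{12},E_{22},\dots,E_{NN}$ with the matrices $v_iE_{00}$ used in \cite[Sec.~4]{F}. Joining one index to all the others in both directions is borrowed from the example in \cite[Sec.~3]{BM}.

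\begin{thm}\label{thm:value}
The $(1,N)$ entry of $s_k$ at the matrices \eqref{eq:list} is $\pm c_r\,v_1\cdots v_{2r}$, where
\[
c_r=\begin{cases}
2\,(2r)!&\text{if }n=2,\\[1mm]
\dfrac{4r}{2r+1}\,(2r+n-2)!&\text{if }n\geq3.
\end{cases}
\]
\end{thm}

The coefficient in question is an integer independent of $R$, so we compute it with $R=\Q$.

\subsection{Notations}

For the matrices \eqref{eq:list} write
\[
Z=\sum_{i=1}^k e_ix_i=\begin{pmatrix}y&\gamma\\ \beta&Y\end{pmatrix},\qquad y=\sum_{i=1}^{2r}e_iv_i .
\]
The entries of the row $\gamma$, the entries of the column $\beta$, and the nonzero entries of the upper bidiagonal $N\times N$ matrix $Y$ are the remaining $4N-1$ generators $e_i$. Let $\omega$ be their product. If $F$ is a matrix involving only these generators, $\langle F\rangle$ denotes its component of top degree $4N-1$.

The element $y$ anticommutes with every $e_i$. Its summands commute and have square zero, so
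\begin{equation}\label{eq:y}
y^{2r}=(2r)!\;e_1\cdots e_{2r}\,v_1\cdots v_{2r}.
\end{equation}
Put
\[
G=(1-Y)^{-1},\qquad H=(1-Y^2)^{-1},\qquad g=\gamma H\beta,\qquad f=\gamma YH\beta .
\]
Then $\gamma G\beta=g+f$. The element $g$ is even, hence central. The element $f$ is odd, hence $(y+f)^2=y^2$.

\subsection{The main term}

Only one expression has to be evaluated directly.

\begin{lem}\label{lem:K}
The matrix $K=\langle G\beta\,g^{N-1}\gamma G\rangle$ equals $\pm2\,(N-1)!\,\omega E_{1N}$.
\end{lem}

\begin{proof}
Let $b=H\beta$, an odd column. Then $g=\sum_h\gamma_hb_h$ is a sum of $N$ commuting elements of square zero, so $g^{N-1}=(N-1)!\sum_l\prod_{h\neq l}\gamma_hb_h$. Consequently
\[
b_i\,g^{N-1}\gamma_j=-\delta_{ij}\,(N-1)!\,\mu,\qquad\text{where }\mu=\prod_{h=1}^N\gamma_hb_h .
\]
Since $Y^2$ is strictly upper triangular, $\det H=1$, and so $\mu=\prod_h\gamma_h\beta_h$. From $\beta=(1-Y^2)b$ we obtain
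\[
G\beta\,g^{N-1}\gamma G=-(N-1)!\,\mu\,G(1-Y^2)G=-(N-1)!\,\mu\,(1+2Y+2Y^2+\cdots).
\]
As $\mu$ has degree $2N$, the top component comes from the power
\[
Y^{2N-1}=Y_{11}Y_{12}Y_{22}\cdots Y_{NN}\,E_{1N}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:value}]
By \eqref{eq:rosset} we have to compute $Z^k$, which is the part of $(1-Z)^{-1}$ containing all the $e_i$. By the block inversion formula, the lower right block of $(1-Z)^{-1}$ is
\[
G+G\beta\,(1-g-y-f)^{-1}\gamma G .
\]
Since $g$ is central and $(y+f)^2=y^2$,
\[
(1-g-y-f)^{-1}=(1-g+y+f)\sum_{j\geq0}y^{2j}(1-g)^{-2j-2}.
\]
The part of degree $2r$ in $y$ is $y^{2r}\big((1-g)^{-2r-1}+f(1-g)^{-2r-2}\big)$. We need the terms of the block that have degree $N$ in $\beta$, and $f,g$ are linear in $\beta$. By the binomial series, the lower right block of $Z^k$ is therefore
\begin{equation}\label{eq:block}
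y^{2r}\left(\binom{2r+N-1}{N-1}K+\binom{2r+N-1}{N-2}L\right),\qquad L=\langle G\beta\,fg^{N-2}\gamma G\rangle .
\end{equation}
For $N=1$ the term with $L$ is absent, and \eqref{eq:y} and Lemma \ref{lem:K} give $c_r=2\,(2r)!$.

Let $N\geq2$. The matrices $K$ and $L$ do not depend on $r$, so we can find $L$ from the case $r=0$. In that case $Z$ is odd and $k=4N-1\geq2n$, whence $Z^k=0$ by Lemma \ref{lem:rosset}. Thus \eqref{eq:block} gives $K+(N-1)L=0$. For arbitrary $r$, the expression \eqref{eq:block} now becomes
\[
y^{2r}\binom{2r+N-1}{N-1}\left(1-\frac1{2r+1}\right)K .
\]
Substituting \eqref{eq:y} and Lemma \ref{lem:K}, we get $c_r=\frac{4r}{2r+1}(2r+N-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\m=\lfloor m/2\rfloor\geq1$. In characteristic zero, Theorem \ref{thm:value} with $r=\m$ finishes the proof.

In prime characteristic we make the factorials smaller. Let $r+j=\m$, and add the $2j$ matrices $v_iE_{11}$ $(2r<i\leq2\m)$ to the list \eqref{eq:list}. In Prop.~\ref{prop:product} this adds $\tau E_{11}$ to the diagonal matrix $A$, where $\tau=t_{2r+1}+\dots+t_{2\m}$. A nonzero term $P_{11}X_{1i_1}Q_{i_1i_1}X_{i_1i_2}\cdots$ of $W_{1N}$ uses each nonzero entry of $X$ once. It therefore visits the index $1$ three times: at the start, after $X_{01}$, and after $X_{11}$. Two of these visits are consecutive, so the effect of $\tau$ is to multiply the term by $(1-\tau^2)^{-1}(1\pm\tau)^{-1}$. For either sign the coefficient of $\tau^{2j}$ in this series is $j+1$. Hence $c_r$ is replaced by
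\begin{equation}\label{eq:spread}
c_r\,(j+1)\,(2j)!.
\end{equation}
For $r=\lceil\m/2\rceil$ this positive integer has no prime factor greater than $\m+n-1$.
\end{proof}

\begin{rem}\label{rem:char}
We add two comments on the characteristic.
\begin{enumerate}
\item In characteristic $q>0$, the polynomial $s_k$ vanishes on $M_nE^m$ for $k>qn^2$, so the lower bound is false for large $m$. Indeed, among $k$ arguments $w_ia_i$ some matrix unit occurs twice with even monomials or $q$ times with odd monomials. The terms of $s_k$ then cancel in pairs, or fall into groups of $q!$ equal terms.
\item The example of \cite{BM} gives the integer $((\m+1)!)^2$ for $n=2$ and $\frac23\m\,\m!\,(\m+n-1)!$ for $n\geq3$. It is divisible by every prime $p\leq\m+n-1$, except for $p=3$ in some cases with $\m\leq2$ and $3\leq n\leq5$. In those cases \eqref{eq:spread} with $r=1$ is also prime to $3$. So our examples work over every field over which theirs does.
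\end{enumerate}
\end{rem}

\section{Upper bound}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. Prop.~\ref{prop:product} reduces it to the following statement about matrices over $\Lambda$, in which $m$ no longer appears.

\begin{thm}\label{thm:nil}
Let $n\geq2$. If $U$ is an odd and $C$ is an even $n\times n$ matrix, then
\[
(CU^2)^{2n-2}=0 .
\]
\end{thm}

The plan is to write $(1-zCU^2)^{-1}$ as an adjugate times the reciprocal of a determinant. Both factors turn out to be polynomials in $z$ of degree at most $n-1$, and the product of their coefficients of $z^{n-1}$ is zero.

\subsection{The entries of $U^2$}

Let $\xi$ be a row and $\eta$ a column, each consisting of $n$ central indeterminates.

\begin{lem}\label{lem:theta}
Let $U=(u_{ij})$ be an odd $n\times n$ matrix, $n\geq2$, and let $\theta=\xi U^2\eta$. Then
\[
\theta^n=0\qquad\text{and}\qquad\theta^{n-1}\adj(U^2)=0 .
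\]
\end{lem}

The first equation is a special case of Kostant's observation in \cite{K} that such a $2$-form has rank equal to the dimension of an adjoint orbit, here that of $\eta\xi$. We prove both equations directly.

\begin{proof}
Both expressions are polynomials in $\xi,\eta$ with coefficients in a $\Q$-vector space. It is therefore enough to show that they vanish at rational vectors with $\xi\eta\neq0$, and by homogeneity we may take $\xi\eta=1$. Pass to a basis of $\Q^n$ consisting of $\eta$ and a basis of $\ker\xi$. This conjugates $U$ and $\adj(U^2)$, and reduces us to the case
\[
\theta=(U^2)_{11}=\sum_{j=2}^nu_{1j}u_{j1}.
\]
Now $\theta^{n-1}=(n-1)!\prod_{j=2}^nu_{1j}u_{j1}$ annihilates the ideal $J$ of $\Lambda$ generated by the $u_{1j}$ and $u_{j1}$ with $j\geq2$. Since $\theta\in J$, we get $\theta^n=0$.

Let $V$ be obtained from $U$ by deleting the first row and column. Modulo $J$ we have $U^2\equiv\diag(0,V^2)$, and hence
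\[
\adj(U^2)\equiv\diag\big(\det(V^2),0,\dots,0\big).
\]
The right side is zero by Lemma \ref{lem:rosset}, because $n-1\geq1$. So the entries of $\adj(U^2)$ lie in $J$, and $\theta^{n-1}$ annihilates them.
\end{proof}

\subsection{Proof of the theorem}

We use MacMahon's master theorem \cite{M} in the following form. If $M$ is an $n\times n$ matrix over a commutative ring, then
\[
\frac1{\det(1-zM)}=\sum_{j\geq0}h_jz^j,\qquad h_j=\sum_{|\alpha|=j}[\eta^\alpha]\prod_{i=1}^n(M\eta)_i^{\alpha_i}.
\]
Here $\alpha$ is a multi-index and $[\eta^\alpha]$ extracts a coefficient. In other words, $h_j$ is the trace of $M$ on the $j$-th symmetric power. Over a $\Q$-algebra, the multinomial theorem turns this into
\begin{equation}\label{eq:macmahon}
h_j=\sum_{|\alpha|=j}\frac{\alpha_1!\cdots\alpha_n!}{j!}\,[\xi^\alpha\eta^\alpha]\,(\xi M\eta)^j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
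The matrix $M=CU^2$ is even, and $\xi M\eta=(\xi C)U^2\eta$. Substitute $\xi C$ for $\xi$ in Lemma \ref{lem:theta}. By \eqref{eq:macmahon} we get
\[
h_j=0\quad(j\geq n),\qquad h_{n-1}\adj(U^2)=0 .
\]
Hence, as formal power series,
\[
\sum_{j\geq0}M^jz^j=\frac{\adj(1-zM)}{\det(1-zM)}=(h_0+h_1z+\dots+h_{n-1}z^{n-1})\adj(1-zM).
\]
The last factor has degree at most $n-1$ in $z$, and its coefficient of $z^{n-1}$ is $\adj(-M)=\adj(U^2)\adj(-C)$. Comparing coefficients of $z^{2n-2}$ gives
\[
M^{2n-2}=h_{n-1}\adj(U^2)\adj(-C)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $k=2\lfloor m/2\rfloor+4n-3$ and take $x_i=w_ia_i$ as in Prop.~\ref{prop:product}. If $\ell>m$, then $w_1\cdots w_k=0$. Otherwise $d\geq k-m\geq4n-4$, so the product $W$ begins with $(PXQX)^{2n-2}$. But
\[
PXQX=CU^2\qquad\text{for }C=PQ^{-1},\quad U=QX,
\]
so $W=0$ by Theorem \ref{thm:nil}, and the integer matrix $S$ is zero. Thus $s_k$ vanishes on $M_nE^m$ for every $R$.

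Finally, as in \cite[Sec.~4]{F}, we substitute $1$ for one variable. Since $k$ is odd, $s_k(1,x_1,\dots,x_{k-1})=s_{k-1}(x_1,\dots,x_{k-1})$. So $s_{k-1}$ vanishes as well.
\end{proof}

\begin{rem}
A close relative of Theorem \ref{thm:nil} is the double Capelli identity \cite{C,GS}, which says that $(U_1U_2)^{2n}=0$ for any two odd $n\times n$ matrices. Together with Prop.~\ref{prop:product} it gives the weaker upper bound $m+4n$. The exponent $2n-2$ in Theorem \ref{thm:nil} cannot be lowered, since the last proof would then contradict Theorem \ref{thm:lower}.
\end{rem}

\appendix
\section{Proof of Prop.~\ref{prop:product}}\label{appendix}

\begin{proof}[Proof of Prop.~\ref{prop:product}]
For $\pi\in\mathfrak S_k$, sort the inversions of the word $\pi(1)\cdots\pi(k)$ into three kinds. Let $I_1(\pi)$ count those with both letters at most $\ell$, let $I_2(\pi)$ count those with both letters greater than $\ell$, and let $I_3(\pi)$ count the rest. Since $w_{\pi(1)}\cdots w_{\pi(k)}=(-1)^{I_1(\pi)}w_1\cdots w_k$, we have
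\begin{equation}\label{eq:signs}
s_k(x_1,\dots,x_k)=w_1\cdots w_k\sum_{\pi\in\mathfrak S_k}(-1)^{I_2(\pi)+I_3(\pi)}a_{\pi(1)}\cdots a_{\pi(k)} .
\end{equation}
On the other hand, expanding the geometric series gives
\[
W=\sum_{i_0,\dots,i_d\geq0}(-1)^{i_1+2i_2+\dots+di_d}\,A^{i_0}XA^{i_1}X\cdots XA^{i_d}.
\]
Expand $A$ and $X$ as well. The terms containing every $t_i$ $(i\leq\ell)$ and every $e_i$ $(i>\ell)$ exactly once correspond bijectively to the words $\pi(1)\cdots\pi(k)$. A letter taken from the block $A^{i_j}$ is preceded by exactly $j$ letters greater than $\ell$, so $i_1+2i_2+\dots+di_d=I_3(\pi)$. Putting the $e_i$ in increasing order contributes the sign $(-1)^{I_2(\pi)}$. Hence $S$ is the sum in \eqref{eq:signs}.
\end{proof}

\end{document}
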